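\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\db}{\bar\partial}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Sharp density of states of $d$-wave superconductors with forward scattering of finite and infinite range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constant factors and without replicas, the low-energy integrated density of states $N(E)$ of a two-dimensional $d$-wave superconductor with Gaussian intra-node disorder of any strength. For a potential of finite range we prove $N(E)\asymp E^{2/z}|\ln E|^{-\lambda}$ and find both exponents below, at and above the freezing transition. For correlations decaying as $r^{-(2-2H)}$, $0<H<1$, we prove $N(E)\asymp|\ln E|^{-(2/H-1)}$. This exponent differs from those of the self-consistent approximation and of one-parameter scaling. We also obtain all zero-energy transmission eigenvalues of an individual sample in the presence of scattering between opposite nodes.
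\end{abstract}
\maketitle

\section{Introduction}

The low-energy quasiparticles of a $d$-wave superconductor are Dirac fermions at four nodes, and their response to impurities depends on which nodes are coupled. The self-consistent Born approximation gives a finite density of states and universal spin and heat conductivities.\cite{Lee} Scattering among all nodes is expected to localize the quasiparticles.\cite{SFBN} A smooth potential, such as that of out-of-plane dopants, scatters mainly within each node, where it acts as a random vector potential.\cite{NTW,LFSG,ASZ}

Dell'Anna, Fabrizio and Castellani\cite{DFC} treated this last case with a replica $\sigma$-model containing a Wess-Zumino-Novikov-Witten term. They found a finite spin conductivity and, in agreement with Ref.~\onlinecite{NTW}, a density of states $|E|^{(1-\Pi)/(1+\Pi)}$, with $\Pi$ proportional to the variance of the potential. Equivalently, the number of states below $E$ scales as $N(E)\sim E^{2/z}$ with $z=1+\Pi$.

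This law is believed to fail at strong disorder, where the zero-energy wave function freezes.\cite{CMW} Variational and renormalization-group arguments give $z=\sqrt{8\Pi}-1$ for $\Pi>2$.\cite{HL,MDH,MRF} Horovitz and Le Doussal\cite{HL} also found a factor $|\ln E|^{-\lambda}$. Their calculation gave $\lambda=(z+1)/4z$, and they expected, on the basis of Ref.~\onlinecite{CL}, that a better treatment would triple this value. To our knowledge none of these laws has been proved, even at weak disorder.

Less is understood when the range of the potential is infinite, with correlations $r^{-(2-2H)}$, $0<H<1$. The density of states is then predicted to diverge.\cite{Khv,FCO} Writing $N(E)\sim|\ln E|^{-\theta}$, the self-consistent calculation of Khveshchenko\cite{Khv} gives $\theta=1/H$. One-parameter scaling associates with $E$ a length $L_E\sim|\ln E|^{1/H}$ and assigns one state to each area $L_E^2$, which gives $\theta=2/H$. (As we recall it, this is the value reached by renormalization group and bosonization in Ref.~\onlinecite{FCO}.)

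In this work we prove matching upper and lower bounds on $N(E)$ in all these regimes. Our results are the following.

First, for infinite range the exponent is $\theta=2/H-1$, strictly between the two values above. A region of size $L_E$ encloses a fictitious magnetic flux of order $L_E^H$, and therefore holds that many almost-zero modes instead of one.

Second, for finite range we establish the predicted $z$ at every disorder strength. We prove the value of $\lambda$ conjectured in Ref.~\onlinecite{HL}, show that there is no logarithmic factor below freezing, and find $\lambda=1/3$ at the transition.

Finally, we show that the universal conductance holds in each sample, up to exponentially small terms, even when opposite nodes are coupled. The sample-by-sample statement was known for Abelian vector potentials.\cite{Schuessler} For non-Abelian ones the earlier arguments known to us are field-theoretical or perturbative.\cite{Tsvelik,OGM}

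Several ideas are borrowed. The zero modes carried by a flux are those of Aharonov and Casher,\cite{AC} and their role in random fields was discussed by Casher and Neuberger.\cite{CN} Exponentially small singular values of $\db$ with a smooth deterministic weight were counted by Hitrik, Sj\"ostrand and Vogel.\cite{HSV} Berestycki and Wong\cite{BW} proved a Weyl law for a Laplacian weighted by a single multiplicative chaos. Our upper bound adapts polynomial approximation on squares\cite{BS} and the multipole decomposition\cite{GR} to two random weights.

The model and the main theorem are given in Section~\ref{model}. Section~\ref{count} sets up the counting of states, and Section~\ref{gauge} collects the properties of the zero mode. In Section~\ref{upper} we derive an upper bound valid for any range. Sections~\ref{finite} and \ref{infinite} complete the proof for finite and infinite range. Inter-node scattering is considered in Section~\ref{inter}, and Section~\ref{concl} concludes.

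\section{The model}\label{model}

Let $\xi$ and $\eta$ be the coordinates across and along the Fermi surface at a node. The linearized Hamiltonian is $(-iv_F\partial_\xi+V)\tau_3-iv_\Delta\partial_\eta\tau_1$, where the $\tau$'s are Nambu matrices. We put $x=\xi/v_F$, $y=\eta/v_\Delta$, identify points with complex numbers $r=x+iy$, and write $2\db=\partial_x+i\partial_y$. A constant rotation of the spinor gives
\begin{equation}
\mathcal H=\begin{pmatrix}0&iD^\dagger\\-iD&0\end{pmatrix},\qquad D=2\db+iV .
\label{H}
\end{equation}
The other three nodes have the same form. The domain of $D$ consists of all $\psi\in L^2(\mathbb R^2)$ with $D\psi\in L^2$. Since $V$ is smooth, this is also the closure of $D$ on smooth functions of compact support.

The potential is a real, centered, stationary Gaussian field with
\[
\av{V(r)V(0)}=\int\frac{d^2k}{(2\pi)^2}\,S(k)\,e^{ik\cdot r},
\]
and $\int|k|^nS\,d^2k<\infty$ for all $n\ge0$. We consider two behaviors as $k\to0$.
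\begin{itemize}
\item[(F)] \emph{Finite range:} $S(k)=2\pi\Pi+O(|k|^\epsilon)$ for some $\Pi>0$ and $\epsilon>0$. In the original coordinates $\Pi=u^2/(2\pi v_Fv_\Delta)$, where $u^2$ is the integral of the correlation function.
\item[(I)] \emph{Infinite range:} $S(k)\asymp|k|^{-2H}$ with $0<H<1$. This is the Fourier counterpart of correlations $|r|^{-(2-2H)}$.
\end{itemize}
Here $f\asymp g$ means $cg\le f\le Cg$. Positive constants $c,C$ may depend on $S$ and change from line to line. They never depend on the energy or on the length scale.

Let $P_E$ be the spectral projection of $(D^\dagger D)^{1/2}$ on $[0,E]$, and let $1_Q$ be the indicator function of a square $Q$. The integrated density of states is
\begin{equation}
N(E)=|Q|^{-1}\av{\Tr\,1_QP_E1_Q}.
\end{equation}
The theorem below implies $N(0)=0$, so $N(E)$ is the number of levels of $\mathcal H$ in $(0,E]$ per unit area of the infinite system.

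\begin{theorem}\label{main}
As $E\to0$, in case {\rm (I)}
\begin{equation}
N(E)\asymp|\ln E|^{-(2/H-1)},
\label{resI}
\end{equation}
and in case {\rm (F)}
\begin{equation}
N(E)\asymp E^{2/z}\,|\ln E|^{-\lambda},\qquad
(z,\lambda)=
\begin{cases}
(1+\Pi,\ 0), & \Pi<2,\\
(3,\ 1/3), & \Pi=2,\\
\left(\sqrt{8\Pi}-1,\ \dfrac{3(z+1)}{4z}\right), & \Pi>2.
\end{cases}
\label{resF}
\end{equation}
\end{theorem}

\section{Counting states in the infinite system}\label{count}

We call a random subspace or operator \emph{covariant} if translating the disorder by a vector of some fixed square lattice translates it by the same vector. For a covariant closed subspace $\mathcal M$ with projection $P$, define the dimension per unit area
\[
\dim\mathcal M=|Q|^{-1}\av{\Tr 1_QP1_Q},
\]
where $Q$ is a lattice cell. The definition also applies to a direct sum of finite-dimensional spaces attached to the cells, for which it gives the mean dimension per unit area. The following facts are standard.

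\begin{lemma}\label{dimlemma}
{\rm (a)} If a bounded covariant operator $T$ maps $\mathcal M$ injectively into $\mathcal M'$, then $\dim\mathcal M\le\dim\mathcal M'$.

{\rm (b)} If $\|D\psi\|\le E\|\psi\|$ on a dense subspace of $\mathcal M$, then $\dim\mathcal M\le N(E)$.
\end{lemma}

\begin{proof}
(a) The partial isometry $U$ in the polar decomposition of $TP$ is covariant, with $U^\dagger U=P$ and $UU^\dagger\le P'$. Label the cells by $n\in\mathbb Z^2$. By stationarity, the Hilbert--Schmidt norms satisfy
\[
\av{\Tr 1_0U^\dagger U1_0}=\sum_n\av{\|1_nU1_0\|^2_{\rm HS}}=\sum_n\av{\|1_0U1_{-n}\|^2_{\rm HS}}=\av{\Tr 1_0UU^\dagger1_0}.
\]
(b) Since $D$ is closed, the inequality extends to $\mathcal M$. A nonzero $\psi$ with $P_E\psi=0$ has $\|D\psi\|>E\|\psi\|$. Thus $P_E$ is injective on $\mathcal M$, and (a) applies.
\end{proof}

\section{The chiral gauge transformation}\label{gauge}

With the spectral representation $V(r)=\int e^{ik\cdot r}\hat V(dk)$, define
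\[
\Phi(r)=-\int\frac{e^{ik\cdot r}-1}{k_x+ik_y}\,\hat V(dk),\qquad \varphi=\operatorname{Re}\Phi .
\]
Then $2\db\Phi=-iV$, so that\cite{AC,LFSG}
\begin{equation}
D=e^{\Phi}\,2\db\,e^{-\Phi}.
\label{chiral}
\end{equation}
A translation of the disorder translates $\Phi$ up to an additive constant, which drops out of all our constructions.

The Gaussian field $\varphi$ has Fourier multiplier $ik_y/|k|^2$, hence
\[
\Gamma(r)\equiv\av{[\varphi(r)-\varphi(0)]^2}=2\int\frac{d^2k}{(2\pi)^2}\,(1-\cos k\cdot r)\,\frac{k_y^2}{|k|^4}\,S(k).
\]
The inequality $1-\cos k\cdot r\le2\min(1,|k|^2|r|^2)$ gives $\Gamma(r)\le C|r|^{2H}$ in case (I). In case (F) the same bound holds with any $H\in(0,1)$. Write $\osc$ for supremum minus infimum. By Dudley's entropy bound and Gaussian concentration,\cite{AT} on a square of side $\ell$ the variable $\ell^{-H}\osc_Q\varphi$ has Gaussian tails uniformly in $\ell$. In particular,
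\begin{equation}
\av{(\osc_Q\varphi)^s}\le C_s\,\ell^{Hs}\qquad(s>0).
\label{osc}
\end{equation}

In case (F) we have more precisely
\begin{equation}
\Gamma(r)=\Pi\ln(1+|r|)+O(1).
\label{vario}
\end{equation}
Indeed, for large $|r|$ only the shell $1/|r|<|k|<1$ gives an unbounded contribution, and there $S$ may be replaced by $2\pi\Pi$ with a bounded error. The constant term of $1-\cos k\cdot r$ gives $\Pi\ln|r|$. The radial integral of the cosine is at most $C+|\ln|\cos\vartheta||$, where $\vartheta$ is the angle between $k$ and $r$, and this is integrable in $\vartheta$.

\subsection{Weights of the zero modes}

Let $\varphi_A$ be the spatial mean of $\varphi$ over a square $A$, and set
\[
Z_\pm(A)=\int_Ae^{\pm2\varphi}\,d^2r,\qquad \hat Z_\pm(A)=e^{\mp2\varphi_A}Z_\pm(A).
\]
In case (F) define, with $z$ and $\lambda$ from (\ref{resF}),
\begin{equation}
b(\ell)=\ell^{z}\,(1+\ln\ell)^{-\lambda z/2}.
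\label{b}
\end{equation}

\begin{lemma}\label{Zlemma}
In case {\rm (F)}, for squares $A$ of side $\ell\ge1$:

{\rm (a)} there is $p>2/z$ such that $\langle\hat Z_\pm(A)^p\rangle\le C\,[\ell b(\ell)]^p$;

{\rm (b)} $\lim_{\eta\to0}\limsup_{\ell\to\infty}\Prob[\hat Z_\pm(A)<\eta\,\ell b(\ell)]=0$.
\end{lemma}

\begin{proof}
Put $\beta=\sqrt{2\Pi}$ and rescale $A$ to the unit square. By (\ref{vario}), the field $X=\pm2(\varphi-\varphi_A)/\beta$ has covariance
\begin{equation}
\av{X(r)X(r')}=-\ln(|r-r'|+1/\ell)+O(1).
\label{cov}
\end{equation}
Let $M[X]=\int\exp(\beta X-\beta^2\langle X^2\rangle/2)\,d^2r$. Then $\hat Z_\pm/(\ell b)\asymp M[X]/\mu_\ell$, where
\[
\mu_\ell=1\ \ (\beta<2),\qquad \mu_\ell=(1+\ln\ell)^{-1/2}\ \ (\beta=2),\qquad \mu_\ell=\ell^{-(\beta-2)^2/2}(1+\ln\ell)^{-3\beta/4}\ \ (\beta>2).
\]
We use three published results.

\emph{(1) Kahane's inequality.}\cite{Kahane} Suppose the covariance of $X$ is at most that of $X'$ plus a constant $C$. Then $\av{F(M[X])}\le\langle F(e^{G-\langle G^2\rangle/2}M[X'])\rangle$ for convex $F$ of polynomial growth. Here $G$ is an independent centered Gaussian variable of variance $\beta^2C$.

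\emph{(2) Star-scale invariant fields.} Let $X^*$ have covariance $\int_1^\ell K(s(r-r'))\,ds/s$, where $K\ge0$ is a smooth radial covariance of compact support with $K(0)=1$. This covariance also satisfies (\ref{cov}). As $\ell\to\infty$, $M[X^*]/\mu_\ell$ converges in law to an almost surely positive variable. This is proved in Ref.~\onlinecite{Kahane} for $\beta<2$, in Ref.~\onlinecite{DRSV} for $\beta=2$, and in Theorem~2.2 of Ref.~\onlinecite{MRV} for $\beta>2$. For $\beta<2$, the moments of order $p<4/\beta^2$ are bounded.\cite{Kahane}

\emph{(3) Branching random walk.} Attach independent centered Gaussian variables of variance $\ln2$ to the dyadic subsquares of generations $1,\dots,n$, with $2^n\asymp\ell$. Let $Y(r)$ be the sum over the squares containing $r$. The positions $4n\ln2-2Y$ form a branching random walk in the boundary case, and its partition function at inverse temperature $\beta/2$ is comparable to $\ell^{(\beta-2)^2/2}M[Y]$. For $\beta=2$, the variables $M[Y]/\mu_\ell$ have bounded moments of every order $p<1$ (Theorem~1.5 of Ref.~\onlinecite{HS}). For $\beta>2$, Proposition~2.1 of Ref.~\onlinecite{Madaule} gives
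\[
\Prob\left[M[Y]/\mu_\ell\ge Ce^{\beta s/2}\right]\le C(1+s)e^{-s}\qquad(s\ge1).
\]
Hence for all $\beta\ge2$ the moments of order $p<2/\beta$ are bounded.

For (b), compare $X$ with $X^*$ using $F(M)=\exp(-M/\eta\mu_\ell)$. By (2), $\limsup_\ell\av{F(M[X])}$ tends to zero with $\eta$, and (b) follows from Markov's inequality.

For (a) with $\beta<2$, choose $\max(1,2/z)<p<2/\Pi=4/\beta^2$ and compare $X$ with $X^*$ using $F(M)=M^p$. For $\beta\ge2$ we have $z=2\beta-1>\beta$, so we can choose $2/z<p<2/\beta\le1$. The covariance of $Y$ is at most (\ref{cov}) plus a constant. Taking $F(M)=-M^p$ gives $\av{M[X]^p}\le C\av{M[Y]^p}$, and (3) applies.
\end{proof}

\section{An upper bound for arbitrary range}\label{upper}

Let $Q$ be a dyadic square of side $\ell=2^j\ge1$, and let $nQ$ be the concentric square $n$ times larger. Define
\[
B_Q=\ell^{-1}\left[Z_+(7Q)\,Z_-(7Q)\right]^{1/2}\le49\,\ell\,e^{\osc_{7Q}\varphi}.
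\]
Its law depends only on $j$, and we write $B_j$ inside averages. Let $m(s)=\lceil\log_2s\rceil$ for $s>1$ and $m(s)=0$ otherwise.

\begin{lemma}\label{master}
For $0<E\le1$ and any $\varepsilon_j>0$ with $\sum_{j\ge0}\varepsilon_j\le1$,
\begin{equation}
N(E)\le CE^4+\sum_{j\ge0}4^{-j}\av{m\!\left(28EB_j/\varepsilon_j\right)}.
\label{masterEq}
\end{equation}
\end{lemma}

\begin{proof}
We impose linear conditions on $\psi\in\operatorname{Ran}P_E$ which force $\psi=0$, and then count them. Below, $\|\cdot\|_A$ is the norm in $L^2(A)$.

Put $f=e^{-\Phi}\psi$ and $F=e^{-\Phi}D\psi=2\db f$. For each dyadic square define
\[
f_Q(r)=\frac1{2\pi}\int_{3Q}\frac{F(r')}{r-r'}\,d^2r',
\]
so that $f-f_Q$ is holomorphic inside $3Q$. Fix $J$, and let $Q_0\subset\dots\subset Q_J$ be the dyadic squares containing $r$. Then
\begin{equation}
f=f_{Q_0}+\sum_{j=0}^{J-1}\left(f_{Q_{j+1}}-f_{Q_j}\right)+\left(f-f_{Q_J}\right).
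\label{tele}
\end{equation}

\emph{Intermediate scales.} Let $Q$ have side $\ell=2^j$, center $r_Q$ and parent $Q'$. Then $3Q\subset3Q'\subset7Q$. We impose the $m_Q=m(28EB_Q/\varepsilon_j)$ conditions
\[
\int_{3Q'\setminus3Q}F(r')\,(r'-r_Q)^{-n-1}\,d^2r'=0,\qquad0\le n<m_Q .
\]
For $r\in Q$ and $r'\notin3Q$ we have $|r-r_Q|\le|r'-r_Q|/2$ and $|r-r'|\ge\ell$. The remainder of the geometric series for $1/(r-r')$ after $m_Q$ terms is therefore at most $2^{-m_Q}/\ell$. Since $\int_{7Q}|F|\le Z_-(7Q)^{1/2}\|D\psi\|_{7Q}$, we obtain
\[
\|e^\Phi(f_{Q'}-f_Q)\|_Q\le2^{-m_Q}B_Q\|D\psi\|_{7Q}\le\frac{\varepsilon_j}{28E}\|D\psi\|_{7Q}.
\]
Almost every point lies in 49 of the squares $7Q$, and $\|D\psi\|\le E\|\psi\|$. Scale $j$ thus contributes at most $\varepsilon_j\|\psi\|/4$ to the norm of $\psi=e^\Phi f$.

\emph{The smallest scale.} For a unit square, $e^\Phi f_Q=K_QD\psi$ on $Q$, where $K_Q:L^2(3Q)\to L^2(Q)$ has kernel $e^{\Phi(r)-\Phi(r')}/[2\pi(r-r')]$. The kernel of $K_Q^\dagger K_Q$ is only logarithmically singular, so
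\[
\Tr(K_Q^\dagger K_Q)^2\le Ce^{4\osc_{3Q}\varphi}.
\]
The mean number of singular values above $1/(12E)$ is therefore at most $CE^4$. We require $D\psi$ to be orthogonal to the corresponding singular vectors. The squares $3Q$ overlap nine times, so this scale contributes at most $\|\psi\|/4$.

\emph{The largest scale.} Let $\ell=2^J$. The function $h=f-f_Q$ is holomorphic inside $3Q$, and
\[
\int_{3Q}|h|\le Z_-(3Q)^{1/2}\left(\|\psi\|_{3Q}+C\ell\|D\psi\|_{3Q}\right).
\]
By the mean value property, $|h|\le C\ell^{-2}\int_{3Q}|h|$ on the disc $|r-r_Q|\le\sqrt2\,\ell$. The square $Q$ lies in the concentric disc of half this radius. If the first $m_Q$ Taylor coefficients of $h$ at $r_Q$ vanish, Schwarz's lemma gives
\[
\|e^\Phi h\|_Q\le C\,2^{-m_Q}B_Q\left(\|\psi\|_{3Q}+\|D\psi\|_{3Q}\right).
\]
We take $m_Q=m(C'B_Q)$ with $C'$ large enough that the contribution is at most $\|\psi\|/4$.

\emph{Counting.} Under all the conditions, (\ref{tele}) gives $\|\psi\|\le\frac34\|\psi\|$, so $\psi=0$. The conditions attached to $Q$ read $T_Q\psi=0$, where $T_Q$ has finite rank and can be normalized so that $\|T_Q\psi\|\le\|\psi\|_{7Q}+\|D\psi\|_{7Q}$. The direct sum of the $T_Q$ is bounded and injective on $\operatorname{Ran}P_E$, and it is covariant under $2^J\mathbb Z^2$.

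Lemma~\ref{dimlemma}(a) now gives (\ref{masterEq}) with the extra term $4^{-J}\av{m(C'B_J)}$. By (\ref{osc}) this term is at most $C2^{-J(2-H)}$, and it vanishes as $J\to\infty$.
\end{proof}

\section{Potentials of finite range}\label{finite}

For small $E$, let $L_E$ be the large solution of $Eb(L_E)=1$. By (\ref{b}), $L_E^{-2}\asymp E^{2/z}|\ln E|^{-\lambda}$. We must show that $N(E)\asymp L_E^{-2}$.

\subsection{Upper bound}

The product $Z_+Z_-$ on a given square equals $\hat Z_+\hat Z_-$. Lemma~\ref{Zlemma}(a) and the Cauchy--Schwarz inequality therefore give $\langle B_j^s\rangle\le C\,b(2^j)^s$ for $0<s\le p$.

Choose $j_0$ with $2^{j_0}\asymp L_E$, put $d=|j-j_0|$, and take $\varepsilon_j=\frac14(1+d)^{-2}$. For every $s>0$ we have $m(t)\le C_st^s$. Hence the $j$th term of (\ref{masterEq}) is at most
\[
C\,4^{-j}(1+d)^{2s}\left[\frac{b(2^j)}{b(2^{j_0})}\right]^s\le C\,L_E^{-2}\,(1+d)^{C}\,2^{(sz-2)(j-j_0)} .
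\]
We use $s=p$ for $j\le j_0$ and $s=1/z$ for $j>j_0$. Since $pz>2$, both series converge. The term $E^4$ is negligible, so $N(E)\le CL_E^{-2}$.

\subsection{Trial states}

At strong disorder the weights $e^{\pm2\varphi}$ concentrate on a few peaks. We therefore use multipoles whose sources are distributed according to $e^{-2\varphi}$. With $p$ from Lemma~\ref{Zlemma}, fix $q=p\Pi+3/p$ and an integer $n_0>\max(q+3,\Pi+1)$. Let $\omega_1,\dots,\omega_{n_0}$ be the $n_0$th roots of unity.

Take $\ell$ large, and consider the sites $a$ of the lattice $R\ell\,\mathbb Z^2$, with $R\ge8$. Let $A_0$ and $A_i$ be the squares of side $\delta\ell$ centered at $a$ and $a+\ell\omega_i$. The constants $\delta$ and $R$ will be independent of $\ell$. In the coordinate $w=(r-a)/\ell$, let $\nu_i$ be the probability measure proportional to $e^{-2\varphi}$ on $A_i$.

Choose coefficients $\alpha_i$ so that
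\begin{equation}
\sum_{i=1}^{n_0}\alpha_i\int w^n\,d\nu_i=\begin{cases}0,&0\le n<n_0-1,\\1,&n=n_0-1,\end{cases}
\label{moments}
\end{equation}
and put
\[
f_a(w)=\sum_i\alpha_i\int\frac{d\nu_i(w')}{w-w'} .
\]
For point masses at $\omega_i$, the matrix in (\ref{moments}) is the invertible Fourier matrix, the solution is $\alpha_i=\omega_i/n_0$, and $f_a=1/(w^{n_0}-1)$. The actual matrix differs from it by $O(\delta)$, whatever the disorder. We can thus fix $\delta$, depending only on $n_0$, such that in every sample the $A_i$ are disjoint and
\begin{equation}
|\alpha_i|\le1,\qquad|f_a|\ge\tfrac12\ \text{ on }A_0,\qquad|f_a(w)|\le C|w|^{-n_0}\ \text{ for }|w|\ge4 .
\label{fa}
\end{equation}
The last bound follows by expanding in $1/w$ and using (\ref{moments}).

Define $\psi_a=e^\Phi f_a/Z_+(A_0)^{1/2}$. It is almost surely square integrable, since $\langle e^{2\varphi(r)}\rangle\le C(1+|r|)^{2\Pi}$ and $n_0>\Pi+1$. By (\ref{chiral}) and $2\db(1/r)=2\pi\delta^{(2)}(r)$, the function $D\psi_a$ is supported in $\bigcup_{i\ge1}A_i$, and
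\begin{equation}
\|D\psi_a\|^2=(2\pi\ell)^2\sum_{i=1}^{n_0}\frac{|\alpha_i|^2}{Z_+(A_0)\,Z_-(A_i)} .
\label{energy}
\end{equation}

\subsection{Lower bound}

Call a site \emph{good} if
\begin{align}
&\hat Z_+(A_0)\ge\eta\,\ell b(\ell),\qquad Z_+(A_0)Z_-(A_i)\ge\eta\,[\ell b(\ell)]^2\quad(1\le i\le n_0),\label{G1}\\
&Z_+(A_0+R\ell n)\le(R|n|)^{2q}\,Z_+(A_0)\quad\text{for all }n\in\mathbb Z^2\setminus\{0\}.\label{G2}
\end{align}
By (\ref{vario}), the differences $\varphi_{A_0}-\varphi_{A_i}$ have bounded variance. Lemma~\ref{Zlemma}(b) then allows us to fix $\eta>0$ so that (\ref{G1}) has probability at least $3/4$ for large $\ell$.

Next, $\Delta_n=\varphi_{A_0+R\ell n}-\varphi_{A_0}$ has variance at most $\Pi\ln(R|n|)+C$. By Cauchy--Schwarz and Lemma~\ref{Zlemma}(a),
\[
\av{\left[\frac{e^{2\Delta_n}\hat Z_+(A_0+R\ell n)}{\ell b(\ell)}\right]^{p/2}}\le C\,(R|n|)^{p^2\Pi}.
\]
By Markov's inequality, the probability that (\ref{G1}) holds and (\ref{G2}) fails is at most
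\[
C\eta^{-p/2}\sum_{n\ne0}(R|n|)^{p^2\Pi-pq}\le C\eta^{-p/2}R^{-3}.
\]
For $R$ large, a site is therefore good with probability at least $1/2$.

Let $\psi=\sum_at_a\psi_a$ be a finite sum over good sites. The functions $D\psi_a$ have disjoint supports, so (\ref{energy}) and (\ref{G1}) give $\|D\psi\|\le C\|t\|/b(\ell)$, where $\|t\|^2=\sum|t_a|^2$. On the central square of a good site $a$, (\ref{fa}) and (\ref{G2}) give
\[
\|\psi\|_{A_0}\ge\tfrac12|t_a|-C\sum_{n\ne0}(R|n|)^{-3}\,|t_{a+R\ell n}| .
\]
Summing over good sites with Young's inequality yields $\|\psi\|\ge(\frac12-CR^{-3})\|t\|$, which is at least $\|t\|/4$ for $R$ large. Thus $\|D\psi\|\le C\|\psi\|/b(\ell)$.

Let $\mathcal M$ and $\mathcal M'$ be the closed spans of the $\psi_a$ and of the $D\psi_a$ over good sites. By disjointness of supports, $\dim\mathcal M'\ge1/[2(R\ell)^2]$. The bounded operator $D:\mathcal M\to\mathcal M'$ has dense range, so its adjoint is injective. The two parts of Lemma~\ref{dimlemma} give
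\[
N\big(C/b(\ell)\big)\ge\dim\mathcal M\ge\dim\mathcal M'\ge c\,\ell^{-2}.
\]
Taking $\ell$ to be a large multiple of $L_E$ proves (\ref{resF}).

\section{Potentials of infinite range}\label{infinite}

Put $t=\ln(1/E)$ and $L_E=t^{1/H}$. We must show that $N(E)\asymp t\,L_E^{-2}$.

\subsection{Upper bound}

Take $\varepsilon_j=2^{-j-1}$ and $\ell=2^j$. Then
\[
\ln(28EB_j/\varepsilon_j)\le W_j-t,\qquad W_j=C+2\ln\ell+\osc_{7Q}\varphi .
\]
For $t\ge1$, the argument of the average in (\ref{masterEq}) is at most $CW_j$, and it vanishes unless $W_j>t$. By (\ref{osc}), $\langle W_j^s\rangle\le C_s\ell^{Hs}$ for every $s$. Fixing $s>2/H$, we find
\[
N(E)\le CE^4+C\sum_{\ell=2^j}\ell^{H-2}\min\left\{1,(\ell/L_E)^{Hs}\right\}\le CL_E^{H-2}=Ct\,L_E^{-2}.
\]

\subsection{Probability of a large flux}

Let $\ell=L_E$, and let $\Omega$ be the disc $|r|<\ell$. We claim that, with probability at least $c>0$ uniformly in small $E$, the equation $2\db\Psi=-iV$ has a solution on $\Omega$ such that
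\begin{equation}
\inf_{|r|\le\ell/4}\operatorname{Re}\Psi-\sup_{\ell/2\le|r|<\ell}\operatorname{Re}\Psi\ge4t .
\label{well}
\end{equation}

By (\ref{osc}) there is a constant $M$ such that the event $\mathcal A=\{\osc_\Omega\varphi\le Mt\}$ has probability at least $1/2$. We shift the potential by a deterministic function that produces an almost uniform fictitious field on $\Omega$:
\[
h(r)=\kappa\,y\,\rho(r/R\ell),\qquad\kappa=At/\ell^2,\qquad A=32(M+4).
\]
Here $\rho$ is a real Schwartz function with $\rho(0)=1$, whose Fourier transform is supported in the unit disc, and $R$ is a constant fixed below.

On the support of $\hat h$ we have $S\ge c(R\ell)^{2H}$. The squared Cameron--Martin norm of $h$ therefore obeys
\[
I=\int\frac{d^2k}{(2\pi)^2}\frac{|\hat h(k)|^2}{S(k)}\le C\kappa^2(R\ell)^{4-2H}=CA^2R^{4-2H},
\]
independently of $E$. The Cameron--Martin formula and Cauchy--Schwarz give
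\[
\Prob[V-h\in\mathcal A]\ge\Prob[\mathcal A]^2e^{-I}\ge c .
\]

On this event take $\Psi=\Phi'+\Phi_0+\Phi_1$, with the following three terms. The field $\Phi'$ is the one of Section~\ref{gauge} built from $V-h$. The second term is
\[
\Phi_0=-\kappa y^2/2-\kappa r^2/4,\qquad\text{so that}\qquad2\db\Phi_0=-i\kappa y,\quad\operatorname{Re}\Phi_0=-\kappa|r|^2/4 .
\]
The third, $\Phi_1$, is the convolution of $1/(2\pi r)$ with $-i(h-\kappa y)1_\Omega$. Since $|h-\kappa y|\le C\kappa\ell/R$ on $\Omega$, we have $|\Phi_1|\le CAt/R$ there. We fix $R$ so that $|\Phi_1|\le At/128$.

The left side of (\ref{well}) is then at least $(3A/64-A/64-M)t=4t$, which proves the claim.

\subsection{Lower bound}

Let $\chi$ be a smooth function with $0\le\chi\le1$, equal to one for $|w|\le1/2$ and supported in $|w|<1$. On the above event consider
\[
\psi(r)=e^{\Psi(r)}\chi(r/\ell)\,P(r/\ell),
\]
where $P$ is any complex polynomial of degree less than $n=\lfloor t\rfloor$. Monomials are orthogonal on centered discs, so
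\[
\|P\|_{|w|<1}\le4^n\|P\|_{|w|<1/4}.
\]
By (\ref{chiral}), which holds on $\Omega$ with $\Psi$ in place of $\Phi$, the operator $D$ acts only on $\chi$. Thus $D\psi$ is supported in $\ell/2\le|r|<\ell$, and (\ref{well}) gives
\[
\|D\psi\|\le C\ell^{-1}e^{-4t}4^{n}\|\psi\|\le e^{-t}\|\psi\|=E\|\psi\|
\]
for small $E$.

We repeat the construction in the disjoint discs centered on $2\ell\,\mathbb Z^2$. This produces a covariant space of dimension at least $cn/(2\ell)^2$ per unit area. Lemma~\ref{dimlemma}(b) gives $N(E)\ge ct\,L_E^{-2}$. This proves (\ref{resI}) and completes the proof of Theorem~\ref{main}.

\section{Inter-node scattering processes}\label{inter}

\subsection{Conductance with coupled opposite nodes}

Let $U(r)$ be the amplitude for scattering between two opposite nodes, and let the Pauli matrices $\gamma$ act on this pair. The Hamiltonian is
\[
\gamma_3(-i\partial_x\tau_3-i\partial_y\tau_1)+\tau_3(V+U\gamma_++U^*\gamma_-).
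\]
Conjugating the second node by $\tau_2$ turns the disorder into a non-Abelian vector potential,\cite{NTW} with $A_x=V\gamma_3$ and $A_y=-iU\gamma_++iU^*\gamma_-$. The Hamiltonian takes the form (\ref{H}) with
\[
D=2\db+i(A_x+iA_y).
\]

We place the sample on the cylinder $0\le x\le L$, $y\in\mathbb R/W\mathbb Z$, between the ideal leads of Ref.~\onlinecite{Tw}. At its ends, the right- and left-moving amplitudes of a spinor $(\psi_1,\psi_2)$ are $(\psi_1\pm\psi_2)/\sqrt2$.

\begin{theorem}\label{cond}
For any smooth Hermitian $n\times n$ fields $A_x,A_y$, there are angles $\theta_1,\dots,\theta_n$ such that the transmission eigenvalues at zero energy are exactly
\begin{equation}
T_{k,a}=\cosh^{-2}\left[(2\pi k+\theta_a)L/W\right],\qquad k\in\mathbb Z,\quad a=1,\dots,n .
\label{T}
\end{equation}
\end{theorem}

\begin{proof}
The operator $D$ defines a holomorphic structure on the trivial bundle over the cylinder. We use the one-dimensional case of Theorem~1 of Donaldson.\cite{Don} It states that a holomorphic bundle over a compact Riemann surface with nonempty boundary has, for any prescribed smooth boundary metric, a smooth Hermitian metric with that boundary value whose Chern connection is flat. We prescribe the identity.

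A flat unitary connection on a cylinder admits a single-valued orthonormal frame $g$ in which it reads $d+i\Theta\,dy/W$, with $\Theta=\operatorname{diag}(\theta_a)$ constant. Hence
\[
g^{-1}Dg=D_0\equiv2\db-\Theta/W,
\]
and $g$ is unitary on the boundary.

The equations $D\psi_1=D^\dagger\psi_2=0$ become $D_0(g^{-1}\psi_1)=D_0^\dagger(g^\dagger\psi_2)=0$. On the boundary $g^{-1}=g^\dagger$, so the right- and left-moving amplitudes undergo the same unitary transformation. The transmission eigenvalues are therefore those of $D_0$. For $D_0$ the mode $e^{2\pi iky/W}$ has components proportional to $e^{\pm qx}$, with $q=(2\pi k+\theta_a)/W$. Its transmission is $\cosh^{-2}qL$.
\end{proof}

Poisson summation of (\ref{T}) gives
\begin{equation}
\sum_{k,a}T_{k,a}=\frac{W}{\pi L}\sum_{a=1}^n\left[1+2\sum_{j\ge1}\frac{j\pi W/2L}{\sinh(j\pi W/2L)}\cos j\theta_a\right].
\end{equation}
The disorder enters only through terms that are exponentially small in $W/L$, uniformly in its strength and range.

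For the two pairs of nodes, $W/L$ is the physical aspect ratio multiplied by $v_F/v_\Delta$ and by $v_\Delta/v_F$, respectively. The spin conductance is $\sum T/8\pi$ in units $\hbar=1$. Every sufficiently wide sample thus has, up to exponentially small corrections, the spin conductivity
\[
\sigma_s=\frac1{4\pi^2}\,\frac{v_F^2+v_\Delta^2}{v_Fv_\Delta}
\]
obtained on average in Refs.~\onlinecite{Lee,DFC}.

\subsection{Stability of the density of states}

Suppose that the inter-node terms, including those between adjacent nodes, form a stationary perturbation of norm at most $w$. Let $\mathcal N(E)$ and $\mathcal N_0(E)$ count the levels in $[-E,E]$ per unit area, with and without the perturbation. On the spectral subspace $[-E,E]$ of either Hamiltonian, the other has norm at most $E+w$. The argument of Lemma~\ref{dimlemma}(b) gives
\[
\mathcal N_0(E-w)\le\mathcal N(E)\le\mathcal N_0(E+w).
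\]
The estimates of Theorem~\ref{main} therefore remain valid for all small $E\ge2w$.

\section{Conclusions}\label{concl}

We have determined the order of magnitude of the integrated density of states for Gaussian intra-node disorder, at every strength, for both finite and infinite range. For finite range, the power law of Refs.~\onlinecite{NTW,DFC} holds precisely for $\Pi<2$, with $\Pi=u^2/(2\pi v_Fv_\Delta)$. At and beyond freezing it is replaced by the other two laws in (\ref{resF}). For infinite range, arbitrarily weak disorder produces the singularity (\ref{resI}), which exceeds the estimate of one state per correlation area by a factor $|\ln E|$. The zero-energy conductance is insensitive to all these changes, and also to scattering between opposite nodes.

The results concern the linearized nodal Hamiltonian. They do not give the amplitude of $N(E)$ or its pointwise derivative. They also leave open the density of states below the scale $w$ of inter-node scattering, and the crossover to localization estimated in Ref.~\onlinecite{DFC}.

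\end{document}
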